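\documentclass[11pt]{amsart}

\usepackage{amssymb,amsfonts,amsmath,amsthm}

\newtheorem{teo}{Theorem}[section]
\newtheorem*{teo*}{Theorem}
\newtheorem{prop}[teo]{Proposition}
\newtheorem{lemma}[teo]{Lemma}
\newtheorem{defn}[teo]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[teo]{Remark}
\numberwithin{equation}{section}

\newcommand{\shE}{\mathcal{E}}
\newcommand{\shL}{\mathcal{L}}
\newcommand{\shI}{\mathcal{I}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\arr}{\longrightarrow}
\DeclareMathOperator{\Hl}{H}
\DeclareMathOperator{\h}{h}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\coker}{coker}

\begin{document}
\title[ACM bundles of every large rank]{ACM bundles of every large rank on $n$-dimensional Fano varieties}
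\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that every anticanonically polarized Fano variety of dimension $n\geq 2$ supports, for every sufficiently large $r$, a family of indecomposable ACM bundles of rank $r$ whose dimension has order $r^2$. The same holds for any polarized variety of dimension $n\geq 2$ which has a Cohen--Macaulay section ring and is not of minimal degree. The polarization need not be very ample. For smooth varieties we list the exceptions, and we show that the order $r^2$ is optimal and that indecomposable cannot in general be replaced by simple. On the blow-up of $\PP^n$ at a point, $n\geq 3$, we obtain simple ACM bundles of every rank.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

A vector bundle $\shE$ on an $n$-dimensional polarized variety $(X,H)$ is ACM if $\Hl^i(X,\shE(tH))=0$ for $0<i<n$ and all $t\in\ZZ$. The supply of such bundles varies enormously with $(X,H)$. Projective spaces, smooth quadrics, rational normal curves, the cubic scroll and the Veronese surface have only finitely many indecomposable ones up to twist (see \cite{BGS} and \cite{EH}). On smooth quartic surface scrolls they move in families of dimension at most one \cite{FM}. A variety on which they move in families of unbounded dimension is said to be of \emph{wild representation type}. For such a variety one wants to know which ranks occur, and how many moduli there are in each rank.

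\vskip 2mm
Mir\'o-Roig and Pons-Llopis \cite{MP} studied this question for the Fano varieties which are blow-ups of $\PP^n$ at points, with $H=-K_X$. For each $r\geq n$ they found a family of simple ACM bundles of rank $r$ whose dimension has order $r^2$. When $n\geq 3$ their theorem concerns two varieties, $\PP^n$ and its blow-up at one point. Wildness was later proved for third and higher Veronese re-embeddings of smooth ACM varieties \cite{MR1}, for most rational normal scrolls \cite{MR2} and for hypersurfaces of degree at least four \cite{DT}. The most general result is that of Faenzi and Pons-Llopis \cite{FP}: apart from a short list, every reduced ACM subscheme of $\PP^N$ of positive dimension is wild. Their theorem does not say which ranks occur. It also needs a projectively normal embedding, and so leaves out Fano varieties in every dimension. Indecomposable ACM bundles of every rank have been constructed on particular classes of varieties; see for instance \cite{BHP} for surfaces.

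\vskip 2mm
The goal of this paper is to obtain all large ranks, with the optimal order of moduli, on all Fano varieties. The only property needed is that the section ring $\bigoplus_t\Hl^0(X,\OO_X(tH))$ is Cohen--Macaulay, which holds for every ample divisor on a Fano variety. Our main result is the following (see Theorem \ref{main}):

\begin{teo*}
Let $X$ be an integral projective variety of dimension $n\geq 2$ and let $H$ be an ample Cartier divisor whose section ring is Cohen--Macaulay. Assume that $H$ does not embed $X$ as a variety of minimal degree. Then there are $\kappa>0$ and $r_0$ such that, for every $r\geq r_0$, there is a family of dimension at least $\kappa r^2$ of pairwise non-isomorphic indecomposable ACM vector bundles of rank $r$ on $X$. This applies to every Fano variety of dimension $n\geq 2$ with $H=-K_X$.
\end{teo*}

The hypothesis on the section ring cannot simply be dropped, since Anghel \cite{An} has found smooth polarized varieties with no ACM bundles at all. In the smooth case the result is sharp in the following sense (see Theorem \ref{smooth}):

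\begin{teo*}
Let $(X,H)$ be a smooth polarized variety of dimension $n\geq 2$ with Cohen--Macaulay section ring. Either $(X,H)$ is a linear space, a quadric, the Veronese surface or a rational normal surface scroll of degree $3$ or $4$, or, for all $r\gg0$, the maximal dimension of a family of indecomposable ACM bundles of rank $r$ lies between two fixed positive multiples of $r^2$.
\end{teo*}

The bundles of \cite{MP} are simple, and ours are in general only indecomposable. In the generality of these theorems that cannot be avoided: on a smooth complex cubic hypersurface of dimension at least five, every simple ACM bundle other than the $\OO_X(t)$ has rank divisible by $3$ (Proposition \ref{cubic}). We do not know whether simple bundles of every large rank always exist when $H=-K_X$. On the blow-up of $\PP^n$ at a point, $n\geq 3$, we do obtain simple bundles, with no restriction on the rank and in asymptotically larger families than in \cite{MP} (Proposition \ref{blowup}).

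Our building blocks are syzygies of the modules attached to points of $X$ and of the residue field. The idea of recovering a module from a high syzygy by looking at degrees comes from \cite{EH}, \cite{DT} and \cite{FP}. In particular, Lemma \ref{points} is an analogue for points of the syzygy argument that \cite{FP} applies to Ulrich sheaves on linear sections. We also use Cohen--Macaulay approximations \cite{AB} and complete resolutions \cite{Bu}. The ranks of our blocks may all have a common factor, and the main new point is a way of gluing them which changes the rank by exactly one.

The paper is organized as follows. Section 2 collects what we need on ACM polarized varieties and on the stable category of a Gorenstein ring. Section 3 contains the construction, first for non-Gorenstein and then for Gorenstein section rings. In Section 4 we turn to smooth varieties, discuss simple bundles and prove the upper bound.

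\section{Preliminaries}

We work over an algebraically closed field $k$ of characteristic zero. A polarized variety $(X,H)$ is an integral projective variety of dimension $n\geq 2$ with an ample line bundle $\OO_X(1)=\OO_X(H)$. Its section ring $R=\bigoplus_{t\geq0}\Hl^0(\OO_X(t))$ is a graded domain of dimension $n+1$, with irrelevant ideal $\mm$. It need not be generated in degree one.

Modules are graded and, apart from some explicit modules of Laurent polynomials, finitely generated. Maps have degree zero, and $\Hom$ and $\Ext$ refer to such maps. The full graded modules are written $\Hom_*$ and $\Ext_*$. A free module is a finite sum of twists of $R$. We write $\mu(M)$ for the minimal number of generators of $M$, and $\Omega^iM$ for the $i$-th syzygy in its minimal free resolution.

\vskip 2mm
\noindent {\bf 2.1. ACM polarized varieties.}

\begin{defn}
We say that $(X,H)$ is \emph{ACM} if $R$ is Cohen--Macaulay. Equivalently, $X$ is locally Cohen--Macaulay and $\Hl^i(\OO_X(t))=0$ for $0<i<n$ and all $t$.
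\end{defn}

A Fano variety is a smooth projective variety with $-K_X$ ample. By Kodaira vanishing it is ACM for every ample $H$.

Let $(X,H)$ be ACM. We refer to \cite[Chapter 3]{BH} for canonical modules and local duality. The functor $\Hl^0_*=\bigoplus_t\Hl^0(-\otimes\OO_X(t))$ identifies ACM bundles with the maximal Cohen--Macaulay (MCM) modules $M$ whose sheaf $\widetilde M$ is locally free. The canonical module of $R$ is $\omega=\Hl^0_*(\omega_X)$. The functor $M^\vee=\Hom_*(M,\omega)$ is an exact duality on MCM modules, and $\Ext^i_*(M,\omega)=0$ for $i>0$ when $M$ is MCM. By Serre duality,
\begin{equation}\label{chi}
\begin{aligned}
\chi(\OO_X(t))&=\dim R_t+(-1)^n\dim\omega_{-t},\\
\chi(\omega_X(t))&=\dim \omega_t+(-1)^n\dim R_{-t}.
\end{aligned}
\end{equation}
Our construction will need only the condition
\begin{equation}\label{star}
\Hl^0(\omega_X(t))\neq0\quad\text{for some } t\leq n-1.
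\end{equation}
It clearly holds, with $t=1$, if $X$ is Fano and $H=-K_X$.

\begin{lemma}\label{minimal}
If $(X,H)$ is ACM and (\ref{star}) fails, then $H$ is very ample and embeds $X$ as a variety of minimal degree.
\end{lemma}
\begin{proof}
Put $d=H^n$. By (\ref{chi}), the polynomial $\chi(\OO_X(t))$ vanishes at $t=-1,\dots,1-n$ and takes the values $1$ and $\h^0(\OO_X(1))$ at $t=0$ and $t=1$. Hence it equals $(t+1)\cdots(t+n-1)(dt+n)/n!$, and $\h^0(\OO_X(1))=n+d$. This says that $(X,H)$ has $\Delta$-genus zero. By Fujita's theorem \cite[Chapter I, \S\S4--5]{Fu}, such a polarization is very ample. It embeds $X$ in $\PP^{n+d-1}$ with degree $d$.
\end{proof}

\begin{defn}
A \emph{family of dimension $s$} of bundles on $X$ is a vector bundle on $X\times S$, where $S$ is an irreducible variety of dimension $s$, such that each isomorphism class occurs at only finitely many points of $S$.
\end{defn}

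In Section 3 each class will occur at most once, and $S$ will be open in one of the following spaces. For $\ell>m\geq1$, let $S_{m,\ell}$ be the set of tuples $v=(v_1,\dots,v_\ell)$ of vectors in $k^m$ such that $v_1,\dots,v_m$ is the standard basis, $v_{m+1}=v_1+\dots+v_m$, and $v_i$ has first coordinate $1$ for $i>m+1$. It is an affine space of dimension $(m-1)(\ell-m-1)$.

\begin{lemma}\label{frame}
Let $v,v'\in S_{m,\ell}$, $\alpha\in\End(k^m)$ and $\lambda_i\in k$ satisfy $\alpha v_i=\lambda_iv_i'$ for all $i$. Then $\alpha$ is a scalar $\lambda$ and $\lambda_i=\lambda$ for all $i$. If $\lambda\neq0$, then $v=v'$.
\end{lemma}
\begin{proof}
The first $m$ equations make $\alpha$ diagonal and the next one makes it scalar. For $i>m+1$, compare first coordinates.
\end{proof}

\noindent {\bf 2.2. The stable category of a Gorenstein ring.}
In this subsection $R$ is Gorenstein. Let $\cT$ be the quotient of the bounded derived category of graded $R$-modules by the perfect complexes. We use the following results of Buchweitz \cite{Bu}, in their graded form.

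\begin{enumerate}
\item[(i)] $\cT$ is equivalent to the category of MCM modules modulo the maps which factor through a free module. Two MCM modules are isomorphic in $\cT$ if and only if they agree up to free summands. If $M$ is MCM, then $\Hom_\cT(M,N[1])=\Ext^1(M,N)$.
\item[(ii)] A \emph{complete resolution} of a module $M$ is an exact complex $T$ of free modules which agrees with a free resolution of $M$ in high homological degrees. For all $i\in\ZZ$, the module $\coker(T_{i+1}\to T_i)$ is MCM and is isomorphic to $M[-i]$ in $\cT$. For every module $N$ we have $\Hom_\cT(M,N[i])=\Hl^i(\Hom(T,N))$.
\end{enumerate}

If $T$ is minimal, that is, if its differentials have entries in $\mm$, then these cokernels have no free summands. Indeed, the $i$-th one lies in $\mm T_{i-1}$, and every map from it to $R(t)$ extends to $T_{i-1}$.

Let $f:D\to Q$ be a map of MCM modules, and let $\bar f:D/\mm D\to Q/\mm Q$ be the induced linear map. Choose a free module $F$ and a map $F\to Q$ inducing an isomorphism $F/\mm F\to\coker\bar f$. We define $E_f$ by the exact sequence
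\begin{equation}\label{Ef}
0\arr E_f\arr D\oplus F\arr Q\arr0,
\end{equation}
and we set $\nu(Q)=\mu(Q)-\rk Q$. The term $\rk\bar f$ in the next lemma is what will let us adjust ranks.

\begin{lemma}\label{kernel}
The module $E_f$ is MCM, there is a triangle $E_f\to D\stackrel{f}{\to}Q\to E_f[1]$ in $\cT$, and
$$\rk E_f=\rk D+\nu(Q)-\rk\bar f.$$
If $D$ has no free summands, neither has $E_f$.
\end{lemma}
\begin{proof}
Only the last claim does not follow at once from (\ref{Ef}). Suppose that a map $\pi:E_f\to R(t)$ sends a homogeneous element $(d,e)\in E_f\subset D\oplus F$ to the generator. Since $\Ext^1(Q,R(t))=0$, $\pi$ extends to $D\oplus F$. As $D$ has no free summands, $\pi(D)\subset\mm R(t)$, so $e\notin\mm F$. But the image of $e$ in $Q$ is $-f(d)$, which is zero in $\coker\bar f$. This contradicts the choice of $F$.
\end{proof}

\begin{lemma}[cf. {\cite[Proposition 1.1.9]{BBD}}]\label{glue}
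Let $f:D\to Q$ and $f':D'\to Q$ be maps of MCM modules, with $\Hom_\cT(Q,D'[j])=0$ for $j=0,1$. Then every $\phi\in\Hom_\cT(E_f,E_{f'})$ extends uniquely to a morphism of triangles. It thus determines $\alpha\in\End_\cT(Q)$ and $\beta\in\Hom_\cT(D,D')$ with $\alpha f=f'\beta$. If $f=f'$, $\alpha=0$ and $\beta=0$, then $\phi^2=0$.
\end{lemma}
\begin{proof}
The extension exists because $\Hom_\cT(Q[-1],D')=0$. The ambiguity in $\alpha$ and in $\beta$ comes from $\Hom_\cT(Q,D')=0$. If $\beta=0$, then $\phi$ factors through $Q[-1]\to E_f$, and if $\alpha=0$, then $\phi$ kills this map.
\end{proof}

By uniqueness, $\phi\mapsto(\alpha,\beta)$ is linear and compatible with composition.

\section{n-dimensional case}

Throughout this section $(X,H)$ is ACM and satisfies (\ref{star}). Let $t_0\leq n-1$ be the initial degree of $\omega$, and fix $0\neq\sigma\in\omega_{t_0}$. Let $w$ be the least positive integer with $R_w\neq0$. Choose a non-empty smooth affine open set $U\subset X$ on which $\OO_X(1)$ has a generator $\tau$, and on which $\sigma$ and some element of $R_w$ vanish nowhere.

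\vskip 2mm
\noindent {\bf 3.1. Modules attached to points.}
For $x\in U$, we use $\tau$ to identify $\Hl^0_*(k(x))$ with $k[\tau^{\pm1}]$. For any module $A$, the maps $A\to k[\tau^{\pm1}]$ correspond bijectively to the linear forms on the fibre of $\widetilde A$ at $x$. Consider the submodules
$$M_x=k[\tau],\qquad N_x=\tau k[\tau]\cong M_x(-1).$$
The module $M_x$ is Cohen--Macaulay of dimension one. It is generated in degrees $0,\dots,w-1$, with one generator in degree $0$. We have $\End(M_x)=k$ and $\Hom(M_x,M_y)=0$ for $x\neq y$. Since $\Hl^1_\mm(M_x)=k[\tau^{\pm1}]/k[\tau]$, local duality gives
\begin{equation}\label{dual}
\Ext^n_*(M_x,\omega)\cong N_x,\qquad \Ext^i_*(M_x,\omega)=0\quad\text{for } i\neq n.
\end{equation}
In the minimal free resolution $F_\bullet$ of $M_x$, or of $k=R/\mm$, the module $F_i$ is generated in degrees $\geq iw\geq i$.

\begin{lemma}\label{bounded}
For each $i$, the $i$-th Betti number of $M_x$ is bounded independently of $x\in U$.
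\end{lemma}
\begin{proof}
The module $k[U][\tau]$ is finitely generated over $R\otimes_k k[U]$, because $\OO_X(t)$ is globally generated for all $t\gg0$. It is free over $k[U]$. Therefore a resolution of it by free $R\otimes_k k[U]$-modules of finite rank specializes, at each $x\in U$, to a free resolution of $M_x$.
\end{proof}

Put $Z_x=\Omega^nM_x\subset\mm F_{n-1}$. This is an MCM module which lives in degrees $\geq n$, and it is non-zero by (\ref{dual}). Its sheaf is locally free because $x$ is a smooth point. By (\ref{dual}), dualizing the resolution gives an exact sequence
\begin{equation}\label{approx}
0\arr F_0^\vee\arr\cdots\arr F_{n-1}^\vee\arr Z_x^\vee\arr N_x\arr0 .
\end{equation}
Let $Y_x$ be the kernel of $Z_x^\vee\to N_x$. The $F_i^\vee$ are sums of twists of $\omega$. Hence, for any MCM module $A$, every map $A\to Y_x$ lifts to $F_{n-1}^\vee$, and $\Ext^i(A,Y_x)=0$ for $i>0$. In particular, for every MCM module $L$ there are natural isomorphisms
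\begin{equation}\label{extiso}
\Ext^1(Z_x,L)\cong\Ext^1(L^\vee,Z_x^\vee)\cong\Ext^1(L^\vee,N_x).
\end{equation}

\begin{lemma}\label{points}
Let $x_1,\dots,x_\ell\in U$ be distinct, let $Z=\bigoplus Z_{x_i}$ and let $\beta\in\End(Z)$. Then $\beta^\vee$ induces an endomorphism of $\bigoplus N_{x_i}$, which acts on each $N_{x_i}$ by a scalar $\lambda_i$. If all the $\lambda_i$ vanish, then $\beta$ is nilpotent.
\end{lemma}
\begin{proof}
Let $j\geq n-1$ and $y\in U$. In $\omega(j)$ the element $\sigma$ has degree $t_0-j\leq0$, so it is killed by any map $\omega(j)\to N_y$. Since $\sigma$ generates $\omega_X$ at $y$, such a map is zero. Now each $Y_{x_i}$ is a quotient of a sum of modules $\omega(j)$ with $j\geq n-1$. Hence $\beta^\vee$ preserves $\bigoplus Y_{x_i}$, and the first claim follows.

Suppose that all the $\lambda_i$ vanish, and let $F_\bullet$ be the minimal resolution of $\bigoplus M_{x_i}$. Then $\beta^\vee$ takes values in $\bigoplus Y_{x_i}$, so it lifts to $F_{n-1}^\vee$. Dually, $\beta$ extends to a map $F_{n-1}\to Z$. As $Z\subset\mm F_{n-1}$, we get $\beta(Z)\subset\mm Z$. A map of degree zero with this property is nilpotent.
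\end{proof}

\noindent {\bf 3.2. Non-Gorenstein section rings.}
Assume that $R$ is not Gorenstein. Then $C=\omega/R\sigma$ is non-zero. Let $t_1\geq t_0$ be its initial degree. We are going to glue the rank one module $L=R(-t_1)$ to the modules $Z_x$.

\begin{lemma}\label{t1}
For every $x\in U$ we have $\Hom(L,Z_x)=0$ and $\Ext^1(Z_x,L)\neq0$.
\end{lemma}
\begin{proof}
For the first claim it suffices to show that $t_1\leq n-1$. The polynomial $P(t)=\chi(\omega_X(t))-\chi(\OO_X(t-t_0))$ has degree at most $n-1$, and (\ref{chi}) gives
$$P(t)=\dim C_t-(-1)^n\dim C_{t_0-t}.$$
Suppose that $t_1\geq n$. Since $t_0\leq n-1$, we have $P(t)=\dim C_t$ for all $t\geq0$. Then $P$ vanishes at $0,\dots,n-1$, so $P=0$ and $C=0$, a contradiction.

For the second claim, by (\ref{extiso}) we must show that $\Ext^1(\omega(t_1),N_x)\neq0$. Let $J=k[\tau^{\pm1}]/N_x$. Its degree zero part is a submodule isomorphic to $k$. Composing surjections $\omega(t_1)\to C(t_1)\to k$ with the inclusion $k\subset J$, we get a non-zero map $\psi:\omega(t_1)\to J$ with $\psi(\sigma)=0$. Here $\sigma$ has degree $t_0-t_1\leq0$, and $k[\tau^{\pm1}]\to J$ is bijective in such degrees. So a lift of $\psi$ to $k[\tau^{\pm1}]$ would kill $\sigma$, and would therefore be zero. Thus $\psi$ does not lift, and its image in $\Ext^1(\omega(t_1),N_x)$ is non-zero.
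\end{proof}

\begin{prop}\label{nongor}
If $R$ is not Gorenstein, there is $\kappa>0$ such that, for all $r\gg0$, $X$ supports a family of dimension at least $\kappa r^2$ of pairwise non-isomorphic indecomposable ACM bundles of rank $r$.
\end{prop}
\begin{proof}
By Lemma \ref{bounded} there are infinitely many distinct points $x_1,x_2,\dots$ of $U$ for which $Z_{x_i}$ has the same rank $\rho$. Fix non-zero classes $\xi_i\in\Ext^1(Z_{x_i},L)$. For $v\in S_{m,\ell}$, the class $(v_i\otimes\xi_i)_i$ defines an extension
$$0\arr L^m\arr B_v\arr Z=\bigoplus_{i=1}^\ell Z_{x_i}\arr0.$$
The sheaves $\widetilde{B}_v$ are ACM bundles of rank $m+\ell\rho$. The universal extension makes them the fibres of a bundle on $X\times S_{m,\ell}$.

Since $\Hom(L,Z)=0$, a map $\phi:B_v\to B_{v'}$ induces $\alpha\in\End(L^m)=\End(k^m)$ and $\beta\in\End(Z)$, compatible with the extension classes. By (\ref{extiso}), $\beta$ acts on $\Ext^1(Z,L^m)$ through the scalars $\lambda_i$ of Lemma \ref{points}. Compatibility therefore means that $\alpha v_i=\lambda_iv_i'$ for all $i$. By Lemma \ref{frame}, $\alpha$ and the $\lambda_i$ are all equal to one scalar $\lambda$.

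If $\phi$ is an isomorphism, then $\lambda\neq0$ and so $v=v'$. Let $\phi$ be an idempotent of $B_v$. Replacing $\phi$ by $1-\phi$ if necessary, we may assume that $\lambda=0$. Then $\alpha=0$ and $\beta$ is nilpotent, so $\phi$ is nilpotent and hence zero. Thus the $B_v$ are indecomposable and pairwise non-isomorphic.

Given $r\gg0$, take $\ell=\lfloor 2r/(2\rho+1)\rfloor$ and $m=r-\ell\rho$. Then the rank is $r$, we have $m=r/(2\rho+1)+O(1)$, and $\dim S_{m,\ell}=r^2/(2\rho+1)^2+O(r)$.
\end{proof}

\noindent {\bf 3.3. Gorenstein section rings.}
Assume now that $\omega\cong R(a)$. Condition (\ref{star}) reads
$$a\geq1-n.$$
Anticanonical rings of Fano varieties belong here, with $a=-1$. Every extension between a free module and an MCM module now splits, so the previous method is not available. We work in the category $\cT$ instead.

Let $M$ be $k$ or $M_x$. It is Cohen--Macaulay, of codimension $q=n+1$ or $q=n$ respectively. Let $F_\bullet$ and $F'_\bullet$ be the minimal resolutions of $M$ and of $\Ext^q_*(M,R)$. The latter module is $k(-a)$ or $M_x(-a-1)$. The complex $(F'_\bullet)^*=\Hom_*(F'_\bullet,R)$ has $M$ as its only cohomology, in degree $q$. So there is a quasi-isomorphism $F_\bullet\to(F'_\bullet)^*[q]$. Its shifted cone is a complete resolution $T=T(M)$, and we have an exact sequence of complexes
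\begin{equation}\label{complete}
0\arr T^-\arr T\arr F_\bullet\arr0,\qquad T^-_i=(F'_{q-1-i})^*.
\end{equation}

\begin{lemma}\label{tate}
Let $M$ be $k$ or $M_x$. Then $T^-_i$ is generated in degrees $\leq i-1$, and $T$ is minimal. If a module $N$ lives in degrees $\geq i$, then
$$\Hom_\cT(M,N[i])\cong\Ext^i(M,N),$$
where the right-hand side is zero for $i<0$.
\end{lemma}
\begin{proof}
The module $F'_j$ is generated in degrees $\geq a+j$ if $M=k$, and in degrees $\geq a+1+j$ if $M=M_x$. In both cases $T^-_i$ is generated in degrees $\leq i-a-n\leq i-1$. Since $F_i$ is generated in degrees $\geq i$, the component $F_i\to T^-_{i-1}$ of the differential has entries in $\mm$. Hence $T$ is minimal. Finally, $\Hom(T^-_j,N)=0$ for $j\leq i$, and the isomorphism follows from (\ref{complete}).
\end{proof}

For $x\in U$ we define the following MCM modules. The last column gives their classes in $\cT$.
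$$
\begin{array}{lll}
V&=\coker\big(T_{n+1}(k)\to T_n(k)\big)(-a)&\cong k(-a)[-n],\\[2pt]
V'&=\coker\big(T_{n}(k)\to T_{n-1}(k)\big)(-a)&\cong V[1],\\[2pt]
W_x&=(\Omega^{2n-2}M_x)(-2a-1)&\cong M_x(-2a-1)[2-2n],\\[2pt]
Q_x&=\coker\big(T_1(M_x)\to T_0(M_x)\big)&\cong M_x.
\end{array}
$$
By minimality none of them has a free summand. For $W_x$, note that $T_i(M_x)=F_i$ for $i\geq n$ and that $2n-2\geq n$. Their sheaves are locally Cohen--Macaulay and, like $k(x)$, locally of finite projective dimension. Hence they are locally free.

\begin{lemma}\label{generators}
\begin{enumerate}
\item[(i)] There is an exact sequence $0\to R\to V\to(\Omega^nk)(-a)\to0$.
\item[(ii)] The modules $(\Omega^nk)(-a)$ and $W_x$ are generated in degrees $\geq w$.
\item[(iii)] The module $Q_x$ is generated in degrees $<w$. There is a surjection $Q_x\to M_x$ whose kernel has finite projective dimension and which induces an isomorphism $(Q_x/\mm Q_x)_0\cong(M_x)_0=k$.
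\end{enumerate}
\end{lemma}
\begin{proof}
(i) This follows from (\ref{complete}), because $T^-_n(k)=R(a)$ and $T^-_i(k)=0$ for $i>n$.

(ii) We have $nw+a\geq n(w-1)+1\geq w$ and $(2n-2)w+2a+1\geq(2n-2)(w-1)+1\geq w$.

(iii) The minimal free cover of $Q_x$ is $F_0\oplus T^-_0$, and $T^-_0$ is generated in negative degrees. By (\ref{complete}), the finite complex $T^-_{\geq0}$ resolves the kernel of $Q_x\to M_x$.
\end{proof}

\begin{lemma}\label{homs}
Let $x,y\in U$.
\begin{enumerate}
\item[(i)] $\End_\cT(V)=\End_\cT(W_x)=\End_\cT(Q_x)=k$. If $x\neq y$, then $\Hom_\cT(W_x,W_y)=\Hom_\cT(Q_x,Q_y)=0$.
\item[(ii)] $\Hom_\cT(V',W_y[j])=0$ for $j=0,1$.
\item[(iii)] $\Hom_\cT(Q_x,V[j])=\Hom_\cT(Q_x,W_y[j])=0$ for $j=0,1$.
\item[(iv)] $\Hom_\cT(W_y,V')\neq0$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) Apply Lemma \ref{tate} with $i=0$.

(ii) The group is $\Hom_\cT(k,M_y(-a-1)[i])$ with $i=1-n+j$. The module $M_y(-a-1)$ lives in degrees $\geq a+1\geq2-n\geq i$. So the group equals $\Ext^i(k,M_y(-a-1))$, which vanishes because $i\leq0$ and $M_y$ has positive depth.

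(iii) The groups are
$$\Hom_\cT(M_x,k(-a)[j-n])\quad\text{and}\quad\Hom_\cT(M_x,M_y(-2a-1)[2-2n+j]).$$
Lemma \ref{tate} applies, since $a\geq j-n$ and $2a+1\geq2-2n+j$. Both shifts are negative, so both groups vanish.

(iv) The group is $\Hom_\cT(M_y,k(a+1)[n-1])$. By minimality, its dimension is the number of generators of $T_{n-1}(M_y)$ of degree $-a-1$. The summand $T^-_{n-1}=F_0^*(a+1)$ has such a generator.
\end{proof}

The construction has two steps. The first one glues $V$ to the modules $W_y$, and gives large families whose ranks have bounded gaps. The second one uses the modules $Q_x$ to fill the gaps.

By Lemma \ref{bounded} we can fix infinitely many distinct points $x_1,x_2,\dots$ of $U$ for which the numbers
$$p=\rk W_{x_i}\geq1\qquad\text{and}\qquad\delta=\nu(Q_{x_i})$$
do not depend on $i$. Put $\gamma=\nu(V')$. Choose maps $\xi_i:W_{x_i}\to V'$ which are non-zero in $\cT$. For $v\in S_{m,\ell}$ let
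$$f_v=(v_i\otimes\xi_i)_i:\ D=\bigoplus_{i=1}^\ell W_{x_i}\arr(V')^m,\qquad A_v=E_{f_v}.$$
By Lemma \ref{kernel}, $A_v$ is an MCM module without free summands, of rank $\ell p+m\gamma-\rk\bar f_v$. Its sheaf is locally free.

\begin{lemma}\label{step1}
\begin{enumerate}
\item[(i)] The ring $\End_\cT(A_v)$ has no idempotents other than $0$ and $1$. If $A_v\cong A_{v'}$ in $\cT$, then $v=v'$.
\item[(ii)] $\Hom_\cT(Q_x,A_v[j])=0$ for $j=0,1$ and all $x\in U$.
\item[(iii)] $A_v$ is generated by $(A_v)_0$ and by elements of degree $\geq w$. The space $(A_v)_0$ has dimension $m$ and injects into every fibre of $\widetilde{A}_v$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) By Lemmas \ref{glue} and \ref{homs}, a morphism $\phi:A_v\to A_{v'}$ determines $\alpha\in\End(k^m)$ and $\beta=(\lambda_i)\in k^\ell$ with $\alpha v_i=\lambda_iv_i'$. By Lemma \ref{frame} they are all equal to one scalar $\lambda$. If $\phi$ is an isomorphism, then $\lambda\neq0$ and $v=v'$. If $\phi$ is an idempotent, then $\lambda\in\{0,1\}$ and $(\phi-\lambda)^2=0$, so $\phi=\lambda$.

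(ii) Use the triangle $V^m\to A_v\to D\to V^m[1]$ and Lemma \ref{homs}(iii).

(iii) The same triangle is realized by an exact sequence $0\to V^m\to A'\to D\to0$, where $A'$ is the direct sum of $A_v$ and a free module. By Lemma \ref{generators}, $A'$ contains $R^m$, and $A'/R^m$ is generated in degrees $\geq w$ and has a locally free sheaf. So $A'$ has the three stated properties. A surjection $A'\to R$ would restrict to a surjection $V^m\to R$, because $A'_0=(V^m)_0$. This is impossible, as $V$ has no free summands. Hence the free part of $A'$ is generated in positive degrees, and the three properties pass to $A_v$.
\end{proof}

Assume that $m\geq p$ and let $1\leq c\leq p$. Choose non-zero linear forms $u_1,\dots,u_p$ on $(A_v)_0$ which span a space of dimension $c$. By Lemma \ref{step1}(iii), $u_i$ extends to the fibre of $\widetilde{A}_v$ at $x_i$. As $A_v$ lives in degrees $\geq0$, this extension defines a map $A_v\to M_{x_i}$. That map lifts to $h_i:A_v\to Q_{x_i}$, by Lemma \ref{generators}(iii) and because $\Ext^j_*(A_v,R)=0$ for $j>0$. Put
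$$h=(h_i)_i:\ A_v\arr Q=\bigoplus_{i=1}^pQ_{x_i}.$$

\begin{lemma}\label{step2}
The sheaf $\widetilde{E}_h$ is an indecomposable ACM bundle of rank $\rk A_v+p\delta-c$. Its isomorphism class determines $v\in S_{m,\ell}$.
\end{lemma}
\begin{proof}
The graded spaces $A_v/\mm A_v$ and $Q/\mm Q$ have only the degree $0$ in common, and there $\bar h=(u_1,\dots,u_p)$. So $\rk\bar h=c$. Lemma \ref{kernel} gives the rank and shows that $E_h$ has no free summands. Its sheaf is locally free by (\ref{Ef}). Moreover each $h_i$ is non-zero in $\cT$. Indeed, since $A_v$ has no free summands, a map $A_v\to Q_{x_i}$ which factors through a free module takes values in $\mm Q_{x_i}$, whereas $u_i\neq0$.

Lemma \ref{glue} applies by Lemma \ref{step1}(ii). Hence an isomorphism between two modules of the form $E_h$ induces an isomorphism $A_v\cong A_{v'}$ in $\cT$, and so $v=v'$. Let $\phi$ be an idempotent of $E_h$ in $\cT$. It determines $\alpha=(\lambda_i)\in k^p$ and an idempotent $\beta$ of $A_v$. By Lemma \ref{step1}(i), after replacing $\phi$ by $1-\phi$ we may assume that $\beta=0$. Then $\lambda_ih_i=0$ in $\cT$ for all $i$, so $\alpha=0$ and $\phi=\phi^2=0$. Since $E_h$ has no free summands, it is indecomposable.
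\end{proof}

\begin{prop}\label{gor}
The conclusion of Proposition \ref{nongor} also holds when $R$ is Gorenstein.
\end{prop}
\begin{proof}
We first choose $m$, $\ell$ and $c$. Let $b(m,\ell)$ be the maximum of $\rk\bar f_v$ for $v\in S_{m,\ell}$. It is non-decreasing in $\ell$ and at most $m\mu(V')$. The rank of a general $A_v$ is
$$g(m,\ell)=\ell p+m\gamma-b(m,\ell).$$
Thus $g(m,\ell+1)\leq g(m,\ell)+p$, and $g(m,\ell)$ tends to infinity with $\ell$. Given $r$, put
$$m=\left\lfloor\frac{r-p\delta}{2p+\gamma}\right\rfloor,$$
and assume that $r$ is so large that $m\geq p$. Then $g(m,2m)+p\delta\leq r$. Let $\ell>2m$ be the first integer with $g(m,\ell)+p\delta>r$. The number $c=g(m,\ell)+p\delta-r$ satisfies $1\leq c\leq p$. For general $v\in S_{m,\ell}$, Lemma \ref{step2} gives an indecomposable ACM bundle of rank exactly $r$ which determines $v$. Moreover
$$\dim S_{m,\ell}\geq m(m-1)=\frac{r^2}{(2p+\gamma)^2}+O(r).$$

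It remains to make the choices algebraically in $v$. Let $S\subset S_{m,\ell}$ be a non-empty affine open set on which $\rk\bar f_v$ is maximal and a single map $F\to(V')^m$ serves in (\ref{Ef}) for all $v$. We get an exact sequence of graded modules over $R_S=R\otimes_kk[S]$,
$$0\arr\mathbf A\arr(D\oplus F)\otimes_kk[S]\arr(V')^m\otimes_kk[S]\arr0.$$
It splits over $k[S]$. So $\mathbf A$ has fibres $A_v$ and defines a vector bundle on $X\times S$. The sequence also shows that $\Ext^j_{R_S}(\mathbf A,R_S)=0$, in all degrees, for $j>0$.

Shrinking $S$, we may assume that $\mathbf A_0\cong k[S]^m$, and we take the forms $u_i$ constant. The map from $\mathbf A_0$ to the restriction of the bundle to $\{x_i\}\times S$ is injective on fibres, hence split. So $u_i$ extends to a map $\mathbf A\to M_{x_i}\otimes_kk[S]$. By the vanishing of $\Ext$ above, it lifts to $Q_{x_i}\otimes_kk[S]$. The image of $\bar h$ does not depend on $v$, so a single map $F''\to Q$ from a free module serves in the definition of all the $E_h$. The kernel of the resulting surjection $\mathbf A\oplus(F''\otimes_kk[S])\to Q\otimes_kk[S]$ defines the required bundle on $X\times S$.
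\end{proof}

Putting the two cases together we obtain our main result.

\begin{teo}\label{main}
Let $(X,H)$ be an ACM polarized variety of dimension $n\geq2$. Assume that $H$ does not embed $X$ as a variety of minimal degree. Then there are $\kappa>0$ and $r_0$ such that, for every $r\geq r_0$, $X$ supports a family of dimension at least $\kappa r^2$ of pairwise non-isomorphic indecomposable ACM bundles of rank $r$. The conclusion holds for every Fano variety of dimension $n\geq2$ with $H=-K_X$.
\end{teo}
\begin{proof}
Condition (\ref{star}) holds by Lemma \ref{minimal}, and it holds trivially when $H=-K_X$. Apply Propositions \ref{nongor} and \ref{gor}.
\end{proof}

\section{Smooth varieties}

From now on $X$ is smooth. We first ask when the bundles can be taken simple, and then show that the dimension in Theorem \ref{main} has the right order.

\vskip 2mm
\noindent {\bf 4.1. Simple bundles.}
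The following use of Kronecker modules is standard (cf. \cite{FP}).

\begin{lemma}\label{kronecker}
Let $\shL_1,\shL_2$ be ACM line bundles with $\Hom(\shL_1,\shL_2)=\Hom(\shL_2,\shL_1)=0$ and $e=\dim\Ext^1(\shL_2,\shL_1)\geq3$. Then, for every $r\geq1$, there is a family of simple ACM bundles of rank $r$ of dimension at least $(e-2)\lfloor r^2/4\rfloor$.
\end{lemma}
\begin{proof}
We may assume that $r\geq2$. Put $q=\lfloor r/2\rfloor$. An extension $0\to\shL_1^{r-q}\to\shE\to\shL_2^q\to0$ is given by matrices $\Theta_1,\dots,\Theta_e$ of size $(r-q)\times q$. The maps $\shE\to\shE'$ correspond to the pairs of matrices $(\alpha,\beta)$ with $\alpha\Theta_j=\Theta'_j\beta$ for all $j$.

If $r$ is odd, take $\Theta_1=\binom{I}{0}$ and $\Theta_2=\binom{0}{I}$, and let the other matrices be arbitrary. The first two equations force $\alpha$ and $\beta$ to be the same scalar. We get $(e-2)q(q+1)$ parameters.

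If $r$ is even, take $\Theta_1=I$, let $\Theta_2$ be diagonal with distinct entries, let the entries of $\Theta_3$ just above the diagonal be $1$, and let all other entries be arbitrary. Only scalars commute with $\Theta_2$ and $\Theta_3$. An isomorphism between two such tuples is a monomial matrix, and it is determined up to a scalar by the first tuple and the underlying permutation. So each class occurs finitely often, and we get $(e-2)q^2+1$ parameters.
\end{proof}

\begin{prop}\label{blowup}
Let $X$ be the blow-up of $\PP^n$, $n\geq3$, at a point, and let $H=-K_X$. For every $r\geq1$ there is a family of simple ACM bundles of rank $r$ on $X$ of dimension at least
$$\left(\binom{3n-4}{n-1}-2\right)\left\lfloor\frac{r^2}{4}\right\rfloor.$$
\end{prop}
\begin{proof}
Let $e_0$ be the pull-back of a hyperplane, $e_1$ the exceptional divisor and $\shI$ the ideal sheaf of the point. Then $H=(n+1)e_0-(n-1)e_1$. The cohomology of $\OO_X(de_0-be_1)$ is that of $\shI^b(d)$ if $b\geq0$, and that of $\OO_{\PP^n}(d)$ if $1-n\leq b\leq0$. So there is no intermediate cohomology if $b\geq0$ and $d\geq b-1$, or if $1-n\leq b\leq0$.

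Put $G=(n-2)e_0-(n-1)e_1$. The divisors $\pm G+tH$ satisfy one of these conditions for every $t\geq0$. By Serre duality, $\shL_1=\OO_X(G)$ and $\shL_2=\OO_X(-G)$ are ACM. Neither $2G$ nor $-2G$ is effective, and
$$\h^1(\OO_X(2G))=\h^1(\shI^{2n-2}(2n-4))=\binom{3n-3}{n}-\binom{3n-4}{n}=\binom{3n-4}{n-1}.$$
Now apply Lemma \ref{kronecker}.
\end{proof}

The coefficient of $r^2$ here is $2$ for $n=3$ and grows exponentially with $n$. For the families of \cite{MP}, written in terms of the rank, it is $(n^2+2n-4)/n^2\leq5/4$.

On other varieties the ranks of simple ACM bundles have infinitely many gaps. The Chern class computation below is the usual one for Ulrich bundles. The point is that simplicity alone is enough to run it.

\begin{prop}\label{cubic}
Let $X\subset\PP^{n+1}_{\mathbb C}$, $n\geq5$, be a smooth cubic hypersurface, polarized by its hyperplane class $H$. If $\shE$ is a simple ACM bundle which is not a twist of $\OO_X$, then its rank $r$ is divisible by $3$.
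\end{prop}
\begin{proof}
Twist $\shE$ so that $\Hl^0(\shE(-1))=0\neq\Hl^0(\shE)$. A non-zero map $\shE\to\OO_X$, followed by a non-zero section, would be a non-zero endomorphism of $\shE$. It would be an automorphism, and we would have $\shE\cong\OO_X$. So there is no such map, and $\Hl^n(\shE(1-n))=0$ by Serre duality.

The direct image of $\shE$ under a finite linear projection to $\PP^n$ splits, by Horrocks' theorem. By the two vanishings it is $\OO^{b_0}\oplus\OO(-1)^{b_1}$ for some $b_0,b_1$. On projective space the Chern character is determined by the Hilbert polynomial. Hence, if $\iota$ is the inclusion of $X$ in $\PP^{n+1}$,
$$\operatorname{ch}(\iota_*\shE)=(b_0+b_1e^{-H})(1-e^{-H}).$$
By the Lefschetz hyperplane theorem, $c_i(\shE)=c_iH^i$ with $c_i\in\ZZ$ for $i=1,2$. Grothendieck--Riemann--Roch gives $\operatorname{ch}(\iota_*\shE)=\iota_*\big(\operatorname{ch}(\shE)(1-e^{-3H})/3H\big)$. Comparing the two expressions, we find
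$$\Big(r+c_1H+\big(\tfrac12c_1^2-c_2\big)H^2\Big)(e^H+1+e^{-H})\equiv b_0e^H+b_1\pmod{H^3}.$$
So $3c_1=b_0$ and $r+3(c_1^2/2-c_2)=b_0/2$. Therefore $r=3\big(c_2-c_1(c_1-1)/2\big)$.
\end{proof}

\noindent {\bf 4.2. The order of growth.}

\begin{prop}\label{upper}
Let $(X,H)$ be a smooth ACM polarized variety. There is $\kappa'$ such that every family of ACM bundles of rank $r$ on $X$ has dimension at most $\kappa'r^2$.
\end{prop}
\begin{proof}
The ring $R$ is a Cohen--Macaulay isolated singularity containing the perfect field $k$. So a fixed power of $\mm$ annihilates $\Ext^1_*(M,N)$ for all MCM modules $M$ and all modules $N$. This is the existence of a faithful system of parameters \cite[Chapter 15]{LW}, applied to the completion of $R$. Choose a homogeneous system of parameters $\mathbf z$ in that power, and put $\epsilon=\dim_kR/\mathbf zR$.

Let $\shE$ be an ACM bundle of rank $r$ and let $M=\Hl^0_*(\shE)$. Dividing the second argument by the elements of $\mathbf z$ one at a time, we get an injection
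$$\Ext^1_*(M,M)\hookrightarrow\Ext^1_*(M,M/\mathbf zM).$$
We have $\mu(M)\leq\dim_kM/\mathbf zM=\epsilon r$. Since $\Omega^1M$ is MCM of rank at most $\epsilon r$, the same bound gives $\mu(\Omega^1M)\leq\epsilon^2r$. As $\Hl^1_*(\shE)=0$, we obtain
$$\dim\Ext^1(\shE,\shE)=\dim\Ext^1(M,M)\leq\mu(\Omega^1M)\cdot\epsilon r\leq\epsilon^3r^2.$$

Now consider a family $(\shE_s)_{s\in S}$. Choose $t$ such that all the $\shE_s(t)$ are globally generated and have no higher cohomology, and put $N=\h^0(\shE_s(t))$. The pairs formed by $s\in S$ and a basis of $\Hl^0(\shE_s(t))$ make up a variety of dimension $\dim S+N^2$. It maps to the Quot scheme of $\OO_X(-t)^N$, with fibres of dimension $\dim\End(\shE_s)$. At the image point, the tangent space of the Quot scheme has dimension $N^2-\dim\End(\shE_s)+\dim\Ext^1(\shE_s,\shE_s)$. Taking $s$ general, we conclude that $\dim S\leq\epsilon^3r^2$.
\end{proof}

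\begin{teo}\label{smooth}
Let $(X,H)$ be a smooth ACM polarized variety of dimension $n\geq2$, for instance a Fano variety with any ample divisor. The following are equivalent:
\begin{enumerate}
\item[(i)] $(X,H)$ is not a linear space, a quadric, the Veronese surface in $\PP^5$, or a rational normal surface scroll of degree $3$ or $4$.
\item[(ii)] $X$ supports a family of dimension at least two of indecomposable ACM bundles.
\item[(iii)] There are $\kappa,\kappa'>0$ such that, for all $r\gg0$, the maximal dimension of a family of indecomposable ACM bundles of rank $r$ lies between $\kappa r^2$ and $\kappa'r^2$.
\end{enumerate}
\end{teo}
\begin{proof}
Clearly (iii) implies (ii). The varieties excluded in (i) are of finite type by \cite{BGS} and \cite{EH}, except for the quartic scrolls, whose families have dimension at most one by \cite{FM}. So (ii) implies (i).

Assume (i). The upper bound is Proposition \ref{upper}. The lower bound is Theorem \ref{main}, unless $X$ has minimal degree. In that case, by the del Pezzo--Bertini classification \cite{EHa}, $X$ is a rational normal scroll $\PP(\bigoplus_{i=1}^n\OO_{\PP^1}(a_i))$ with $a_i\geq1$. Its degree $d=\sum a_i$ is at least $n$, and at least $5$ if $n=2$. Let $\Pi$ be the class of a fibre. The line bundles $\shL_1=\OO_X(H-\Pi)$ and $\shL_2=\OO_X((d-1)\Pi)$ are ACM, as one sees by pushing forward to $\PP^1$ (cf. \cite{MR2} and \cite{FP}). There are no non-zero maps between them, and
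$$\dim\Ext^1(\shL_2,\shL_1)=\sum_{i=1}^n\h^1(\OO_{\PP^1}(a_i-d))=(n-1)d-n\geq3.$$
Lemma \ref{kronecker} gives the lower bound.
\end{proof}

\begin{remark}
Two questions remain open. First, the cubics of Proposition \ref{cubic} are not anticanonically polarized, and we have not decided whether every Fano variety with $H=-K_X$ has simple ACM bundles of every large rank. Second, our bound $r_0$ depends on Betti numbers over $R$ and is not claimed to be optimal. One should not expect the bound $r\geq n$ of \cite{MP} to hold for all Fano varieties. On a smooth hypersurface of degree $n+1$ in $\PP^{n+1}$, the rank conjecture of \cite{BGS} predicts that non-split ACM bundles have rank at least $2^{\lfloor(n-1)/2\rfloor}$.
\end{remark}

\end{document}
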